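\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}

\title{Asymptotic enumeration of unlabelled cubic and general graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
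We find the asymptotic number of unlabelled cubic graphs, and of unlabelled graphs without degree constraints, that embed in a fixed closed surface, orientable or not. On the sphere we obtain complete asymptotic expansions. The proofs combine singularity analysis of Walsh index series with a Tauberian comparison of graphs and maps.
\end{abstract}

\maketitle

\section{Introduction}

The asymptotic enumeration of labelled graphs on a fixed surface is well understood. Gim\'enez and Noy~\cite{GN} settled the planar case. Bender and Gao~\cite{BG} treated orientable surfaces, and Chapuy, Fusy, Gim\'enez, Mohar and Noy~\cite{CFGMN} treated all surfaces. Labelled cubic graphs were counted on the sphere in~\cite{BKLM,NRR}, and on orientable surfaces by Fang, Kang, Mo{\ss}hammer and Spr\"ussel~\cite{FKMS}. In all these formulas the surface affects the polynomial factor but not the growth constant.

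Counting up to isomorphism is harder. Stufler~\cite{S1} recently proved that the number of unlabelled cubic planar graphs is asymptotic to $\kappa n^{-7/2}\rho^{-n}$, and in~\cite{S2} he obtained a formula of the same shape for all unlabelled planar graphs. Both theorems give the leading term on the sphere. For other surfaces, the only earlier result of this kind that we know is McDiarmid's theorem~\cite{McD} that the growth constant of unlabelled graphs is the same on every surface.

Several difficulties arise beyond the sphere. A $3$-connected graph may have many embeddings, so there is no system of equations for the exact counting series. The symmetries of the non-planar part have to be controlled. Moreover, known asymptotics for maps have to be carried backwards through one critical composition scheme before they can be carried forwards through another.

Our main result covers every surface.

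\begin{theorem}\label{te:main}
Let $\Sigma$ be a closed surface of Euler genus $h\ge0$, orientable or not. Let $g_n(\Sigma)$ be the number of unlabelled cubic graphs with an even number $n$ of vertices that embed in $\Sigma$, and let $c_n(\Sigma)$ be the number of connected ones. Then
\[
g_n(\Sigma)\sim\kappa_\Sigma\, n^{5(h-2)/4-1}\rho^{-n},\qquad c_n(\Sigma)\sim\gamma_\Sigma\, n^{5(h-2)/4-1}\rho^{-n}
\]
for positive constants $\kappa_\Sigma,\gamma_\Sigma,\rho$. Neither $\rho$ nor $\kappa_\Sigma/\gamma_\Sigma$ depends on $\Sigma$.

The same statement holds, with other constants and for all $n$, for unlabelled simple graphs without degree constraints.
\end{theorem}

The case $h=0$ consists of the formulas of~\cite{S1,S2} just mentioned. We sharpen both to all orders.

\begin{theorem}\label{te:sphere}
Let $\Sigma$ be the sphere. For cubic graphs, and likewise for graphs without degree constraints, there are constants $\kappa_0>0,\kappa_1,\kappa_2,\ldots$ such that for every $k\ge1$
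\[
g_n(\Sigma)=n^{-7/2}\rho^{-n}\left(\kappa_0+\frac{\kappa_1}{n}+\cdots+\frac{\kappa_{k-1}}{n^{k-1}}+O(n^{-k})\right).
\]
An expansion of the same form holds for $c_n(\Sigma)$.
\end{theorem}

The constants for $h\ge1$ are expressed through map asymptotics constants in Section~\ref{sec:const}. For example, the number of unlabelled connected cubic graphs that embed in the torus is asymptotic to $\rho^{-n}/(48n)$, with $\rho\approx0.3156$. For $h\ge1$ we obtain only the leading term. Whether complete expansions exist there is left open.

The outline of the proof of Theorem~\ref{te:main} is that of the labelled case~\cite{BG,CFGMN}. Embeddings of small face-width are removed by a cutting argument that goes back to Bender, Gao and Richmond~\cite{BGR94}. The remaining graphs consist of one uniquely embedded $3$-connected core and planar pieces. For the planar pieces we use the equations of~\cite{GLLW,S1}, and we de-root by the dissymmetry method~\cite{BLL,CFKS,NRR}.

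Three further ingredients are needed. First, symmetries of the core are suppressed by the variety of the pieces attached to it, so we require no asymmetry theorem for maps. Second, a short differential inequality shows that unlabelled planar graphs form a critical class. Criticality was first proved in~\cite{S2}. Our argument is independent of that paper and needs no computer. In the cubic case we take the leading-order planar results from~\cite{S1}. Third, Wiener's Tauberian theorem transfers coefficient asymptotics between two critical compositions with the same outer series. This takes us from maps to graphs without a singular expansion for the cores.

\subsection*{Organisation}
Section~\ref{sec:emb} collects facts on embeddings and automorphisms of $3$-connected graphs. Section~\ref{sec:net} sets up the equations for planar networks and graphs. Section~\ref{sec:crit} establishes criticality and proves Theorem~\ref{te:sphere}. Section~\ref{sec:taub} contains the Tauberian theorem. In Section~\ref{sec:surf} we prove Theorem~\ref{te:main}, and in Section~\ref{sec:const} we evaluate the constants.

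\subsection*{Notation}
Graphs are simple unless they are called multigraphs. We treat the \emph{cubic case} and the \emph{unconstrained case} in parallel, with the same symbols, and set $d=2$ in the former and $d=1$ in the latter. Numbers of vertices are multiples of $d$. We write $v(K)$ and $e(K)$ for the numbers of vertices and edges of $K$. The ordinary generating series of connected and of all unlabelled planar graphs (cubic or unconstrained) are $\cC(x)$ and $\cG(x)$, so that
\begin{equation}\label{eq:G}
\cG(x)=\exp\Big(\sum_{i\ge1}\cC(x^i)/i\Big).
\end{equation}
We write $f\preceq g$ for coefficient-wise domination. For a counting series $f$ and $i\ge2$ we set $f_i=f(x^i)$. Letters as subscripts of functions of several variables denote partial derivatives. The cycle index of the symmetric group of degree $k$ is $Z_k$, and $Z_{\ge k}=\sum_{j\ge k}Z_j$. Finally, $\alpha_h=5(h-2)/4-1$.

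\section{Embeddings and automorphisms of $3$-connected graphs}\label{sec:emb}

\subsection{Face-width}
A \emph{map} is an embedding of a connected multigraph in a surface such that all faces are open discs, considered up to arbitrary homeomorphisms. A \emph{flag} is an edge with a direction and a side, and a \emph{rooted map} has a distinguished flag. Automorphisms act freely on flags. Hence a map $M$ corresponds to $4e(M)/|\Aut M|$ rooted maps.

A \emph{network} is a connected multigraph with two distinct ordered \emph{poles} that becomes planar and non-separable when an edge is added between the poles. The \emph{face-width} of an embedding in a surface other than the sphere is the least number of points in which a simple non-contractible closed curve meets the graph. The minimum is attained by a curve that meets only vertices. We use the following results of Robertson and Vitray~\cite{RV} and Mohar~\cite{Mo}; see also~\cite[Ch.~5]{MT}.

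\begin{proposition}\label{pro:rv}
Let $\Sigma$ have Euler genus $h\ge1$.
\begin{enumerate}
\item A multigraph embedded in $\Sigma$ with face-width $k\ge3$ arises from a $3$-connected graph, cellularly embedded with face-width $k$, by replacing edges with networks, attaching connected planar multigraphs at single vertices, and adding planar components. All these pieces are drawn in discs.
\item There is $k_\Sigma\ge3$ such that a $3$-connected graph embedded in $\Sigma$ with face-width at least $k_\Sigma$ is non-planar and has no other embedding in $\Sigma$. In particular, its automorphisms are those of the map.
\end{enumerate}
\end{proposition}

We call an embedding \emph{wide} if its face-width is at least $k_\Sigma$, and a graph \emph{wide} if it has a wide embedding. Let $\cK_\Sigma$ be the set of unlabelled wide $3$-connected graphs, required to be cubic in the cubic case. The $3$-connected graph in part (1), called the \emph{core}, is the only non-planar $3$-connected component of a wide graph. Thus the core and the pieces are determined by the abstract graph. Conversely, any graph built from a core in $\cK_\Sigma$ and planar pieces is wide.

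For the sphere, $\cK_\Sigma$ denotes the set of all $3$-connected planar graphs (cubic in the cubic case), whose embeddings are unique by Whitney's theorem. For every $\Sigma$ and $K\in\cK_\Sigma$ we have $|\Aut K|\le4e(K)$.

\begin{lemma}\label{le:fixed}
A non-trivial automorphism of $K\in\cK_\Sigma$ fixes both ends of at most $2e(K)/3$ edges.
\end{lemma}
\begin{proof}
Suppose that it fixes a vertex and three of its neighbours. It acts on the edges around that vertex as a dihedral symmetry with three fixed points, hence trivially. It therefore fixes a flag and is the identity. So the edges in question form a subgraph of maximum degree at most two, which has at most $v(K)\le2e(K)/3$ edges.
\end{proof}

\subsection{Three-connected planar maps}
Set
\[
T_\Sigma(u,w)=\sum_{K\in\cK_\Sigma}\frac{u^{v(K)}w^{e(K)}}{|\Aut K|},
\]
and write $T$ for this series when $\Sigma$ is the sphere. Then $4wT_w$ counts rooted $3$-connected planar maps. In the cubic case, Tutte's count of simple triangulations~\cite{Tu62} gives $4wT_w=\cQ(u^2w^3)-u^2w^3$, where
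\begin{equation}\label{eq:tutte}
\cQ(t)=U(1-2U),\qquad t=U(1-U)^3 .
\end{equation}
The series $\cQ$ has radius of convergence $27/256$. In the unconstrained case put $Q=4u^{-2}T_w$. The formula of Mullin and Schellenberg~\cite{MS} reads
\begin{equation}\label{eq:ms}
z(u,w):=\frac{w}{1+w}-\frac{uw^2}{1+uw}-Q(u,w)=\frac{s(1+s)^2}{(1+r+s)^3},
\end{equation}
where $r,s$ are the power series with $r=uw(1+s)^2$ and $s=w(1+r)^2$.

Let $w_c(u)$ be the radius of convergence of $T(u,\cdot)$ for $u>0$, and let $\Delta=w_c(u)-w$. In both cases $w_c$ is analytic with $w_c'<0$. Near each point of the curve $\Delta=0$, the function $T_w$ has the form $f+g\Delta^{3/2}$ with $f,g$ analytic and $g\ne0$. This follows from~\eqref{eq:tutte} in the cubic case, and is shown in~\cite{BGW} in the unconstrained case. Integration gives
\begin{equation}\label{eq:Tsing}
T=T^{(0)}+T^{(1)}\Delta^{5/2}
\end{equation}
locally, with $T^{(0)},T^{(1)}$ analytic and $T^{(1)}\neq0$.

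\begin{lemma}\label{le:F}
In the unconstrained case, let $F(u,w)=uw^2/(1+uw)+Q(u,w)$. For $0<w<w_c(u)$,
\[
uw^3\le\frac{27}{256},\qquad F_w\le\frac1{(1+w)^2},\qquad uF_u\le\frac23\,wF_w .
\]
\end{lemma}
\begin{proof}
Triangulations contribute $(\cQ(uw^3)-uw^3)/w$ to $Q$, which gives the first bound. Logarithmic differentiation of the equations for $r$ and $s$ yields
\[
\frac{wr_w}{r}=\frac{(1+r)(1+3s)}{1+r+s-3rs},\qquad \frac{ws_w}{s}=\frac{(1+s)(1+3r)}{1+r+s-3rs}.
\]
Substituting into~\eqref{eq:ms} gives $wz_w/z=1/(1+r+s)>0$. Since $F=w/(1+w)-z$, the second bound follows. The third holds for each monomial $u^{v-2}w^{e-1}$ of $Q$, because $3v\le2e$. It holds for $uw^2/(1+uw)$ by direct differentiation.
\end{proof}

\subsection{Walsh index series}
Suppose that we decorate vertices with objects counted by $V(x)$, and edges with two-pole objects counted by $E(x)=E^+(x)$. Let $E^-(x)$ count the edge decorations that are invariant under exchanging the poles. A cycle of length $i$ of an automorphism $\sigma$ on the edges is \emph{cylindrical} if $\sigma^i$ fixes the ends of its edges, and \emph{M\"obius} otherwise.

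Give vertex cycles, cylindrical cycles and M\"obius cycles of length $i\ge2$ the weights $V_i$, $E^+_i$ and $E_i^-$, and those of length one the weights $u$, $w^+$ and $w^-$. Let $\operatorname{wt}(K,\sigma)$ be the product of these weights. For a set $\cK$ of unlabelled graphs, define
\[
\Psi^{\cK}(x,u,w^+,w^-)=\sum_{K\in\cK}\frac1{|\Aut K|}\sum_{\sigma\in\Aut K}\operatorname{wt}(K,\sigma).
\]
By Burnside's lemma, $\Psi^\cK(x,V,E^+,E^-)$ counts decorated graphs from $\cK$ up to isomorphism. The identity automorphisms contribute $T_\Sigma(u,w^+)$ to $\Psi^{\cK_\Sigma}$. We denote the rest by $R_\Sigma$.

If $f$ has nonnegative integer coefficients, monotonicity of $\ell^p$-norms gives
\begin{equation}\label{eq:lp}
f(x^i)^{1/i}\le f(x^2)^{1/2}\le f(x)\qquad(i\ge2,\ 0<x<1).
\end{equation}
The second inequality is strict if $f$ counts at least two objects and $f(x)<\infty$.

\begin{lemma}\label{le:sym}
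Let $0<\rho<1$ be such that $u_0=V(\rho)$ and $w_0=E(\rho)$ are finite. Suppose that $E^-\ne E$ and that $T_\Sigma(u_0,w)<\infty$ for all $w<w_0$. Then $R_\Sigma$ converges at a point whose coordinates all exceed those of $(\rho,u_0,w_0,E^-(\rho))$.
\end{lemma}
\begin{proof}
An asymmetric decoration and its reverse are distinct, so $E$ counts at least two objects. Choose $\theta<1$ such that $E^-(\rho)$ and $E(\rho^2)^{1/2}$ are less than $\theta w_0$. Take $u=(1+\epsilon)u_0$, $w^+=(1+\epsilon)w_0$, $w^-=\theta w_0$, and $x>\rho$ sufficiently close to $\rho$. By~\eqref{eq:lp}, each vertex contributes a factor at most $(1+\epsilon)u_0$ to $\operatorname{wt}(K,\sigma)$, and each edge outside the cylindrical $1$-cycles contributes at most $\theta w_0$. By Lemma~\ref{le:fixed} and $v(K)\le e(K)$, for $\sigma\neq\mathrm{id}$,
\[
\operatorname{wt}(K,\sigma)\le u_0^{v(K)}\big((1+\epsilon)^2\theta^{1/3}w_0\big)^{e(K)} .
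\]
Choose $\epsilon$ with $(1+\epsilon)^2\theta^{1/3}<1$. Since $|\Aut K|\le4e(K)$, the sum over $K$ and $\sigma$ converges.
\end{proof}

\section{Network decomposition and de-rooting}\label{sec:net}

All graphs in this section are planar, and $\Psi^H$ denotes $\Psi^{\cK_\Sigma}$ for the sphere. A superscript $+$, which we sometimes omit, refers to all networks of a given type. A superscript $-$ refers to those with an automorphism exchanging the poles.

\subsection{The cubic case}
A \emph{$\cD$-network} is a connected cubic planar multigraph with an oriented root edge that is not a bridge and whose deletion leaves a simple graph. The ends of the root edge are its poles, which here may coincide. A $\cD$-network is inserted into an edge $ab$ by deleting $ab$ and the root edge, and joining $a$ and $b$ to the two poles. In a cubic graph with a $3$-connected core, each core edge is either left alone or replaced in this way, and nothing is attached at the core vertices. Accordingly we set
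\[
V=x,\qquad E^\pm=1+D^\pm,
\]
where $D^\pm$ counts $\cD$-networks by vertices. These split into loop, series, parallel and polyhedral networks, counted by $L$, $S^\pm$, $P^\pm$ and $H^\pm$. Put $N^\pm=L+P^\pm+H^\pm$. The equations of~\cite[Secs.~3, 4.2]{S1} state that $D^+=N^+/(1-N^+)$, $D^-=N^-+S^-$ and
\begin{equation}\label{eq:cubsys}
\begin{aligned}
L&=\tfrac{x^2}{2}(D^++D^--2L)+\tfrac12(L^2+L_2), & S^-&=E^-N_2^+,\\
P^\pm&=x^2D^\pm+\tfrac{x^2}2\big((D^\pm)^2+D_2^+\big), & H^\pm&=2\,\Psi^H_{w^\pm}(x,x,E^+,E^-).
\end{aligned}
\end{equation}
We regard this as a system $\by=\Phi(x,\by)$ for $\by=(L,S^-,P^\pm,H^\pm)$, in which terms with a subscript $i\ge2$ are known functions of $x$. The series $\Phi$ has nonnegative coefficients. We have $D=x^4+4x^6+19x^8+\cdots$ and $D^-=x^4+4x^6+13x^8+\cdots$.

We use three results of~\cite[Lem.~4.6, Cor.~5.9, Thm.~6.12]{S1}. There are $0<\rho<1$ and $c,\gamma>0$ such that, for even $n$,
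\begin{equation}\label{eq:input}
\rho^2E(\rho)^3=\tfrac{27}{256},\qquad [x^n]D\sim cn^{-5/2}\rho^{-n},\qquad [x^n]\cC\sim\gamma n^{-7/2}\rho^{-n}.
\end{equation}

The next formula is an unlabelled version of the de-rooting in~\cite{NRR}.

\begin{proposition}\label{pro:cubdis}
With $\varphi$ denoting Euler's totient function, let
\[
\Omega=\sum_{j\ge1}\frac{\varphi(j)}{2j}\log\frac1{1-N^+(x^j)}-\frac{N^+}2+\frac{2N^-N_2^++(N^-)^2+N_2^+}{4(1-N_2^+)} .
\]
Then
\begin{align*}
\cC={}&x^{-2}Z_3(L,L_2,L_3)+\tfrac L2(D^++D^--2L)+\tfrac{x^2}2\sum_\pm(Z_2+Z_3)(D^\pm,D_2^+,D_3^\pm)\\
&+\Psi^H(x,x,E^+,E^-)+x^{-2}Z_2(L,L_2)+\big(\Omega-Z_2(L,L_2)\big)\\
&-x^{-2}L^2-\big(\tfrac12(N^+D^++N^-D^-)-L^2\big).
\end{align*}
\end{proposition}
\begin{proof}
Call two vertices of a connected cubic graph equivalent if three edge-disjoint paths join them. Contracting the classes gives a cactus, that is, a multigraph whose blocks are bridges and cycles of length at least two. Form the incidence tree of the classes and these blocks. Automorphisms preserve its bipartition, so the number of orbits of nodes minus the number of orbits of edges is one. Hence $\cC$ equals the series of graphs with a marked node minus the series of graphs with a marked tree edge.

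The part of a graph behind a bridge is counted by $L/x$. A vertex on a bridge forms a class by itself. If it lies on three bridges, we obtain the first term. If it lies on one, its other two edges lead to a non-loop $\cD$-network, taken up to reversal. This gives the second term.

For any other class, replace each cactus cycle through it, with everything behind that cycle, by an edge. The result is a $3$-edge-connected cubic multigraph, hence a triple edge or a $3$-connected graph. For a triple edge, simplicity requires that at least two of its edges carry networks. This gives the third and fourth terms.

A marked bridge gives the fifth term. A marked cycle is a necklace of at least two non-series networks, up to rotation and reflection. Such necklaces are counted by $\Omega$, and simplicity excludes just those made of exactly two loop networks.

Finally, a class with an incident bridge is counted by $(L/x)^2$. A class with an incident cycle is a pair of a non-series network and a $\cD$-network, not both loop networks, up to simultaneous reversal. These are the two subtracted terms.
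\end{proof}

\subsection{The unconstrained case}
Let $V(x)$ count vertex-rooted connected planar graphs. A simple network is a single edge, or a series, parallel or polyhedral network. For each of the last three types, take the cycle index sums over the non-pole vertices of the pole-fixing and of the pole-exchanging automorphisms. Substitute $u$ for cycles of length one and $V_i$ for cycles of length $i\ge2$. This defines a vector $\by(x,u)=(S^\pm,P^\pm,H^\pm)$ of series with nonnegative coefficients.

Its value $\by(x)=\by(x,V(x))$ counts networks with a rooted connected planar graph attached at each non-pole vertex. These are our edge decorations, so
\[
E^\pm(x)=1+S^\pm(x)+P^\pm(x)+H^\pm(x).
\]
A path of length three with differently decorated inner vertices shows that $E^-\ne E$. The series and parallel constructions give
\begin{equation}\label{eq:SE}
S=\frac{VE^2}{1+VE},\qquad 1+E=2\exp\Big(\sum_{i\ge1}\frac{S(x^i)+H(x^i)}i\Big).
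\end{equation}

Let $b(x,u)$ be the cycle index sum of $2$-connected planar graphs, including the single edge, with the same substitution. Put $B(x)=b_u(x,V(x))$ and $\Gamma(x)=\sum_{i\ge2}B(x^i)/i$. The series $B$ counts rooted connected graphs whose root lies in exactly one block, the root not being counted. The block decomposition and its dissymmetry theorem~\cite[Sec.~4.2]{BLL} give
\begin{equation}\label{eq:block}
V=x\,e^{B+\Gamma},\qquad \cC=V+b(x,V)-VB .
\end{equation}

We now write the equations of~\cite{GLLW} for $\by$ and $b$ in a symmetric form. The nodes of Tutte's decomposition tree of a $2$-connected graph are polygons, bonds and $3$-connected graphs. No two polygons and no two bonds are adjacent. Set $\omega^+=u^2$ and $\omega^-=V_2$. Let $\Psi^S$ be the series $\Psi^\cK$ for the cycles of length at least three, with edge decorations $E^\pm-S^\pm$. A bond has either a real edge and at least two networks, or at least three networks. So we set
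\[
\Psi^P(x,u,w^+,w^-)=\sum_\pm\frac{\omega^\pm}2\,(Z_{\ge2}+Z_{\ge3})(w^\pm,p_2^\pm,p_3^\pm,\ldots),
\]
where $p_i^\pm=S_i^\pm+H_i^\pm$ for odd $i$, and $p_i^\pm=S_i^++H_i^+$ for even $i$. Treating the entries of $\by$ as independent variables, put
\[
w_S^\pm=1+P^\pm+H^\pm,\qquad w_P^\pm=S^\pm+H^\pm,\qquad w_H^\pm=1+S^\pm+P^\pm+H^\pm .
\]
A network of type $A\in\{S,P,H\}$ arises from a decorated node of that type by orienting and deleting a virtual edge. Hence $\by(x,u)$ solves the system $\by=\Phi(x,u,\by)$ given by
\begin{equation}\label{eq:gensys}
A^\pm=\Phi^{A,\pm}:=\frac2{\omega^\pm}\,\Psi^A_{w^\pm}(x,u,w_A^+,w_A^-).
\end{equation}
The series $\Phi$ has nonnegative coefficients. Define
\begin{align*}
\Psi(x,u,\by)={}&\frac{u^2+V_2}4\,(2+H_2^+)+\sum_{A}\Psi^A(x,u,w_A^+,w_A^-)\\
&-\sum_\pm\frac{\omega^\pm}2\Big(S^\pm P^\pm+S^\pm H^\pm+P^\pm H^\pm+\tfrac12(H^\pm)^2\Big).
\end{align*}

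\begin{proposition}\label{pro:gendis}
At $\by=\by(x,u)$ we have $b=\Psi$, $b_u=\Psi_u$ and $b_x=\Psi_x$. Moreover,
\begin{equation}\label{eq:Cprime}
\cC'(x)=\Psi_x(x,V(x),\by(x))+V(x)\big(1/x+\Gamma'(x)\big).
\end{equation}
\end{proposition}
\begin{proof}
For an automorphism of a tree, the number of fixed nodes, minus the number of edges fixed pointwise, plus the number of reversed edges, is one. Apply this to Tutte's tree. Fixed nodes give the terms $\Psi^A$. An edge fixed pointwise splits the graph into two networks of adjacent types, and gives the quadratic term. A reversed edge splits it into two copies of one polyhedral network, and gives $(u^2+V_2)H_2^+/4$. The single edge contributes $(u^2+V_2)/2$. Thus $b=\Psi$, which is equivalent to the dissymmetry formula of~\cite{GLLW}.

By~\eqref{eq:gensys}, the derivative of $\Psi$ with respect to the variable $A^\pm$ is
\[
\frac{\omega^\pm}2\sum_{\tilde A}\big(\Phi^{\tilde A,\pm}-\tilde A^\pm\big),
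\]
where $\tilde A$ runs over the types that may be adjacent to $A$. This vanishes at $\by(x,u)$, so $b_u=\Psi_u$ and $b_x=\Psi_x$. Differentiating~\eqref{eq:block} gives $\cC'=V'+b_x-VB'$ and $V'=V(1/x+B'+\Gamma')$. This proves~\eqref{eq:Cprime}.
\end{proof}

\section{Criticality and singular expansions}\label{sec:crit}

\subsection{A differential inequality}

\begin{proposition}\label{pro:finite}
In the unconstrained case, $V$ and $E$ have a common radius of convergence $\rho\in(0,1/9)$. Moreover, $E(\rho)\le w_c(V(\rho))$, and $V'(\rho)$ and $E'(\rho)$ are finite.
\end{proposition}
\begin{proof}
Decorating the middle vertex of a path of length two shows $V\preceq E$. Joining a new root vertex to both poles of a network shows
\begin{equation}\label{eq:VE}
x^3E\preceq2V .
\end{equation}
So the radii agree. They are positive, because a connected planar graph with $n$ vertices underlies a planar map with at most $3n$ edges.

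The identity automorphisms contribute $Q(V,E)/2$ to $H$, and every polyhedral network comes from at least one decorated rooted map. Hence
\begin{equation}\label{eq:HQ}
\tfrac12Q(V,E)\preceq H\preceq Q(V,E).
\end{equation}
For $0<x<\rho$ it follows that $E(x)\le w_c(V(x))$, and the inequality is strict by monotonicity in $x$. Since $E\ge1$, Lemma~\ref{le:F} gives
\[
x\le V\le VE\le VE^3\le\tfrac{27}{256}<\tfrac19 .
\]
In particular $\rho<1/9$, and $V(\rho)$ and $E(\rho)$ are finite.

Write $\vartheta=x\,\mathrm d/\mathrm dx$, $\ell_V=\vartheta V/V$ and $\ell_E=\vartheta E/E$. For $0<x<\rho$ and any series $f$ with nonnegative coefficients,
\[
\sum_{i\ge1}(\vartheta f)(x^i)\le\frac{\vartheta f(x)}{1-x}\le\tfrac98\,\vartheta f(x).
\]
By~\eqref{eq:SE},~\eqref{eq:HQ} and Lemma~\ref{le:F},
\[
\vartheta(S+H)\le VF_u\,\ell_V+EF_w\,\ell_E\le\frac{E}{(1+E)^2}\Big(\tfrac23\ell_V+\ell_E\Big).
\]
The second equation in~\eqref{eq:SE} now yields
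\[
\ell_E\le\frac98\cdot\frac1{1+E}\Big(\tfrac23\ell_V+\ell_E\Big)\le\frac9{16}\Big(\tfrac23\ell_V+\ell_E\Big),
\]
so $\ell_E\le\frac67\ell_V$.

Consider a graph counted by $B$ and choose a neighbour of the root. The root block becomes a network with a rooted graph attached at its second pole. Thus $B\preceq VE$. By~\eqref{eq:block},
\[
\ell_V\le1+\tfrac98\,VE\,(\ell_V+\ell_E)\le1+\tfrac14\ell_V .
\]
Hence $\ell_E\le\ell_V\le4/3$ for all $x<\rho$. Let $x$ increase to $\rho$.
\end{proof}

\subsection{Singular expansions of networks}
In both cases we set $u_0=V(\rho)$, $w_0=E(\rho)$ and $X=\sqrt{1-x/\rho}$.

\begin{definition}
A power series in $x^d$ is of \emph{square-root type} if it converges for $|x|<\rho$, continues analytically to every point with $|x|=\rho$ and $x^d\ne\rho^d$, and is a convergent power series in $X$ near $\rho$.
\end{definition}

By the transfer theorems~\cite[Ch.~VI]{FS}, the coefficients of such a series have a complete asymptotic expansion along multiples of $d$. For $j\geq0$ the term $X^{2j+1}$ contributes $n^{-j-3/2}\rho^{-n}$ times an asymptotic series in $1/n$ with non-zero constant term. Even powers of $X$ contribute nothing.

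The following lemma is a variant of standard results on singular equations; compare~\cite[Ch.~2]{Dr}.

\begin{lemma}\label{le:local}
Let $\bz(x)$ be a continuous real vector function on an interval with right end $\rho$, and let $\Delta$ be real analytic near $(\rho,\bz(\rho))$. Suppose that $\delta(x)=\Delta(x,\bz(x))$ vanishes at $\rho$ and has a finite negative left derivative there. Suppose that $\bz=\Theta(x,\bz,\delta^{3/2})$, where $\Theta$ is real analytic and $\Id-\Theta_\bz$ is invertible at $(\rho,\bz(\rho),0)$. Then $\bz$ and $\sqrt\delta$ are convergent power series in $X$ near $\rho$.
\end{lemma}
\begin{proof}
Let $t=\sqrt\delta$. The implicit function theorem gives $\bz=\mathbf Z(x,t^3)$ with $\mathbf Z$ analytic. Hence $t^2=\tilde\Delta(x,t^3)$ for $\tilde\Delta(x,q)=\Delta(x,\mathbf Z(x,q))$. Since $t^3=o(\rho-x)$, we have $\tilde\Delta_x(\rho,0)=\delta'(\rho)<0$. Solving for $x$ gives $1-x/\rho=t^2\phi(t)$, with $\phi$ analytic and $\phi(0)>0$. So $X=t\sqrt{\phi(t)}$, and this relation can be inverted analytically.
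\end{proof}

\begin{proposition}\label{pro:sing}
In both cases $w_0=w_c(u_0)$. The series $V$, $E^\pm$ and the entries of $\by(x)$ are of square-root type and have no term linear in $X$. The coefficient of $X^3$ in $E$ is positive. In the unconstrained case so is that in $V$.
\end{proposition}
\begin{proof}
We consider a system $\bz=\Theta(x,\bz)$. In the cubic case it is~\eqref{eq:cubsys}, with $\bz=\by$. In the unconstrained case $\bz=(u,\by)$, and the system consists of~\eqref{eq:gensys} and
\[
u=x\exp\big(\Gamma(x)+\Psi_u(x,u,\by)\big).
\]
By~\eqref{eq:block} and Proposition~\ref{pro:gendis}, it is solved by $(V(x),\by(x))$. In both cases $\bz'(\rho)$ is finite and $w_0\le w_c(u_0)$, by~\eqref{eq:input} and Proposition~\ref{pro:finite}.

\emph{Step 1: the form of $\Theta$.} Apart from $T$ and its derivatives, all series occurring in $\Phi$, $\Psi$ and $\Theta$ converge absolutely at a point with all coordinates larger than those of $(\rho,\bz(\rho))$. For the non-trivial automorphisms in $\Psi^H$ this is Lemma~\ref{le:sym}. For $\Gamma$, $\Psi^P$ and the terms with subscripts $i\geq 2$ it follows from $\rho<1$. For $1/(1-N^+)$ it follows from $N^+=D/(1+D)<1$. For $\Psi^S$, inequality~\eqref{eq:lp} bounds the contribution of the cycle of length $k$, slightly beyond the point in question, by the $k$th power of $(1+\epsilon)V(\rho)(E-S)(\rho)$. This is summable because $V(E-S)=S/E<1$.

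Thus $\Theta$ is analytic at $(x,\bz(x))$ if $|x|=\rho$ and $|E(x)|<w_c(|V(x)|)$. If $w_0=w_c(u_0)$, then by~\eqref{eq:Tsing} it is an analytic function of $(x,\bz,\Delta^{3/2})$ near $(\rho,\bz(\rho))$. Here we use that $\Theta$ involves only first derivatives of $T$.

\emph{Step 2: the Jacobian.} Let $J$ be the nonnegative matrix $\Phi_\by$ evaluated along the solution at $x=\rho$. Differentiating the system for $\by$ gives
\[
\by'(\rho)=\mathbf f+J\by'(\rho).
\]
Every entry of $\mathbf f$ is positive, since every entry of $\Phi$ depends on $x$ or $u$. As $\by'(\rho)$ is finite, $J$ has spectral radius less than one. For $|x|\le\rho$ the entries of $\Phi_\by$ are bounded in modulus by those of $J$. So $\Id-\Phi_\by$ is invertible.

In the unconstrained case, the Schur complement of this block in $\Id-\Theta_\bz$ is
\[
1-V\big(\Psi_{uu}+\Psi_{u\by}(\Id-\Phi_\by)^{-1}\Phi_u\big)=1-Vb_{uu}(x,V).
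\]
The equality follows by differentiating $b_u=\Psi_u$ for $|x|<\rho$, and by continuity on the circle. From~\eqref{eq:block} we get $V'\ge V/x+Vb_{uu}V'$ for positive $x$. Hence $Vb_{uu}<1$ at $\rho$. The series $b$ has nonnegative coefficients, so $|Vb_{uu}|<1$ for all $|x|\le\rho$. In both cases $\Id-\Theta_\bz$ is therefore invertible along the whole circle $|x|=\rho$.

\emph{Step 3: continuation.} If $w_0<w_c(u_0)$, the implicit function theorem makes $E$ analytic at $\rho$, contrary to Pringsheim's theorem. So $w_0=w_c(u_0)$. The function $\delta(x)=w_c(V(x))-E(x)$ has a finite negative derivative at $\rho$, and Lemma~\ref{le:local} gives the expansions in $X$. They have no linear terms because $\bz'(\rho)$ is finite.

We have $E(0)=1$, and the exponents occurring in $E$ have greatest common divisor $d$. If $|x|=\rho$ and $x^d\neq\rho^d$, it follows that $|E(x)|<w_0\le w_c(|V(x)|)$. The implicit function theorem then continues $\bz$ analytically to $x$.

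\emph{Step 4: the term $X^3$.} In the cubic case its positivity follows from~\eqref{eq:input}. In the unconstrained case $Q_{ww}(u_0,w_0)=\infty$. By~\eqref{eq:HQ} and~\eqref{eq:VE}, we get $E''(\rho)=V''(\rho)=+\infty$. So both coefficients of $X^3$ are positive.
\end{proof}

\subsection{Proof of Theorem~\ref{te:sphere}}
We first show that $\cC$ is of square-root type, with no terms $X$ or $X^3$ and with a non-zero term $X^5$.

Consider the cubic case. By~\eqref{eq:Tsing} and the expansion of $\sqrt\delta$, the series $T(x,E(x))$ is of square-root type. Every other term in Proposition~\ref{pro:cubdis} is an analytic function of $(x,\by)$ along the circle $|x|=\rho$, by Lemma~\ref{le:sym} and $N^+(\rho)<1$. So $\cC$ is of square-root type. The assertions on its coefficients are forced by the last formula in~\eqref{eq:input}.

Consider the unconstrained case. The only singular summand of $\Psi$ is $T(u,w_H^+)$, which does not depend on $x$. Hence $\Psi_x$ is analytic along the circle. By~\eqref{eq:Cprime} and Proposition~\ref{pro:sing}, $\cC'$ is of square-root type with no linear term. So $\cC$ is of square-root type with no terms $X$ or $X^3$. The term $X^5$ is present, because $n[x^n]\cC\ge[x^n]V$ and the right side has order $n^{-5/2}\rho^{-n}$.

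In both cases $\sum_{i\ge2}\cC(x^i)/i$ is analytic for $|x|<\sqrt\rho$. By~\eqref{eq:G}, the series $\cG$ has the same properties as $\cC$, and its coefficient of $X^5$ is $\cG(\rho)$ times that of $\cC$. The transfer theorems complete the proof. \qed

\section{Local large deviations and a Tauberian theorem}\label{sec:taub}

\subsection{Sums of heavy-tailed variables}
We call a random nonnegative integer $\eta$ \emph{heavy} if $\PP(\eta=j)$ is positive for all large $j$, is $O(j^{-5/2})$, and
\[
\EE[t^\eta]=1-\EE[\eta](1-t)+c(1-t)^{3/2}+O(|1-t|^2)
\]
for some $c>0$, as $t\to1$ in the closed unit disc. Then $\eta$ has span one and lies in the domain of normal attraction of a $3/2$-stable law. The density of such a law is bounded, Lipschitz and everywhere positive, and its Fourier transform has no zeros.

Let $\cK$ be a set whose elements $K$ have sizes $m=m(K)\ge1$, with finitely many of each size.

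\begin{definition}
A family $(\sX_K)_{K\in\cK}$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item $\sX_K$ is a sum of $k_1\ge1$ copies of a heavy variable $\eta_1$ and $k_2\geq1$ copies of a heavy or constant nonnegative integer variable $\eta_2$, all independent.
\item $k_i=\lambda_im+O(m^{3/5})$ for constants $\lambda_1,\lambda_2>0$.
\item $\sX_K\ge cm$ almost surely, for a constant $c>0$.
\end{enumerate}
Its \emph{speed} is $\mu=\lambda_1\EE[\eta_1]+\lambda_2\EE[\eta_2]$.
\end{definition}

The second estimate below is a standard big-jump bound; compare~\cite{DDS}. We include the short proof.

\begin{lemma}\label{le:llt}
For an admissible family there is a $3/2$-stable density $p$ such that, uniformly in $n$ and $K$,
\begin{align}
m^{2/3}\,\PP(\sX_K=n)&=p\big((n-\mu m)/m^{2/3}\big)+o(1)\qquad(m\to\infty),\label{eq:llt}\\
m^{2/3}\,\PP(\sX_K=n)&=O\Big(\big(1+|n-\mu m|/m^{2/3}\big)^{-5/2}\Big).\label{eq:tail}
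\end{align}
\end{lemma}
\begin{proof}
Gnedenko's local limit theorem~\cite[Thm.~4.2.1]{IL} applies to the sum of the copies of $\eta_1$. The other sum, centred and divided by $m^{2/3}$, converges in distribution to a $3/2$-stable law or to zero. Conditioning on it gives~\eqref{eq:llt}, because stable densities are bounded and Lipschitz.

Let $\mathsf S_k$ be a sum of $k\ge2$ independent copies of a heavy variable $\eta$, and let $t=|n-k\EE[\eta]|$. We claim that
\begin{equation}\label{eq:single}
\PP(\mathsf S_k=n)=O(kt^{-5/2}).
\end{equation}
For $t\le Ck^{2/3}$ this follows from the local limit theorem. Let $t>Ck^{2/3}$, with $C$ a large constant. The probability that $\mathsf S_k=n$ and some summand exceeds $t/8$ is at most $k\sup_{j>t/8}\PP(\eta=j)=O(kt^{-5/2})$.

Otherwise, split the summands into two halves. One half deviates from its mean by at least $t/2$. Replace its summands by copies of $\eta\mathbf 1_{\eta\le t/8}$. This moves the mean by $O(kt^{-1/2})$, which is at most $t/4$, and the new sum has variance $O(kt^{1/2})$. By Bennett's inequality, it deviates from its mean by $t/4$ with probability $O((kt^{-3/2})^2)$. The other half is independent and takes the required value with probability $O(k^{-2/3})$. The product is $O(k^{4/3}t^{-3})=O(kt^{-5/2})$. This proves~\eqref{eq:single}, which also holds trivially for $k=1$.

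If $\sX_K$ deviates from its mean by $t>0$, one of its two sums deviates by at least $t/2$. Conditioning on the other one gives $\PP(\sX_K=n)=O(mt^{-5/2})$. Together with~\eqref{eq:llt} and $\EE[\sX_K]=\mu m+O(m^{3/5})$, this yields~\eqref{eq:tail}.
\end{proof}

\subsection{Changing the inner series}

\begin{theorem}\label{te:taub}
Let $a_K\ge0$ be weights, and let $\alpha>-5/2$ and $\beta>0$. If
\begin{equation}\label{eq:asy}
\sum_{K}a_K\,\PP(\sX_K=n)\sim\beta\mu^{-\alpha-1}n^\alpha
\end{equation}
holds for one admissible family, with $\mu$ its speed, then it holds for every admissible family, with $\mu$ the speed of that family.
\end{theorem}
\begin{proof}
For real $N\ge1$, let $\nu_N$ be the measure on $\mathbb R$ that puts, for each $K$, mass $N^{-\alpha-2/3}a_K$ at the point $(m(K)-N)/N^{2/3}$. We fix an admissible family and show that~\eqref{eq:asy} is equivalent to
\begin{equation}\label{eq:vague}
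\nu_N\to\beta\,\mathrm ds\quad\text{vaguely as }N\to\infty .
\end{equation}
This suffices, since~\eqref{eq:vague} does not involve the family.

Each of the two statements implies
\begin{equation}\label{eq:window}
\sum_{|m(K)-N|\le N^{2/3}}a_K=O(N^{\alpha+2/3}).
\end{equation}
For~\eqref{eq:vague} this is clear. For~\eqref{eq:asy}, take $n=\lfloor\mu N\rfloor$. By~\eqref{eq:llt} and the positivity of $p$, the probabilities for the $K$ in this window are at least a constant times $N^{-2/3}$.

So we may assume~\eqref{eq:window}. Then every sequence $N\to\infty$ has a subsequence along which $\nu_N$ converges vaguely, and each limit $\nu$ satisfies $\sup_s\nu([s,s+1])<\infty$. Fix $t\in\mathbb R$, and put $n=\lfloor\mu(N+tN^{2/3})\rfloor$ and $q(s)=p(\mu s)$. We claim that along such a subsequence
\begin{equation}\label{eq:conv}
N^{-\alpha}\sum_Ka_K\,\PP(\sX_K=n)\to\int q(t-s)\,\nu(\mathrm ds).
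\end{equation}
Only sizes $m=O(N)$ contribute, because $\sX_K\ge cm$. Let $R>2|t|+1$ be such that $\nu$ has no atoms at $\pm R$. By~\eqref{eq:llt}, the terms with $|m-N|\le RN^{2/3}$ converge to the integral over $[-R,R]$.

Cover the remaining sizes $m\ge N/2$ by windows of length $N^{2/3}$. By~\eqref{eq:tail} and~\eqref{eq:window}, the $j$th window from $N$ contributes $O(j^{-5/2})$ to the left side of~\eqref{eq:conv}. These windows contribute $O(R^{-3/2})$ in total.

For $m<N/2$ we have $\PP(\sX_K=n)=O(mN^{-5/2})$. Summing~\eqref{eq:window} over windows gives
\[
\sum_{m(K)<N/2}m(K)\,a_K=O\big((1+N^{\alpha+2})\log N\big).
\]
These sizes therefore contribute $O((N^{-\alpha-5/2}+N^{-1/2})\log N)=o(1)$. Letting $R\to\infty$ proves~\eqref{eq:conv}.

If~\eqref{eq:vague} holds, the limit in~\eqref{eq:conv} is $\beta/\mu$. Taking $t=0$ and $N=n/\mu$ gives~\eqref{eq:asy}.

Conversely, suppose that~\eqref{eq:asy} holds. Then every limit $\nu$ satisfies $q*\nu\equiv\beta/\mu$. For a continuous function $\phi$ with compact support, $f=\phi*\nu-\beta\int\phi$ is bounded and continuous, and $q*f=0$. The Fourier transform of $q$ has no zeros. By Wiener's theorem~\cite[Ch.~9]{Ru}, the translates of $q$ span a dense subspace of $L^1(\mathbb R)$. Hence $f=0$. As $\phi$ was arbitrary, $\nu=\beta\,\mathrm ds$, and~\eqref{eq:vague} follows.
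\end{proof}

\section{Maps and graphs on surfaces}\label{sec:surf}

\subsection{Asymptotics of maps}
In the cubic case we consider cubic maps, with loops and multiple edges allowed. Their \emph{size} is a third of the number of edges, and their \emph{weight} is $1$. In the unconstrained case we consider all maps. Their size is the number of edges, and their weight is $u^{v(M)}$ for a parameter $u>0$. Let $\ell$ be the number of edges per unit of size, so that $\ell=3$ or $\ell=1$.

For every surface $\Sigma$ of Euler genus $h\geq0$, the total weight $M_{\Sigma,n}$ of rooted maps of size $n$ satisfies
\begin{equation}\label{eq:maps}
M_{\Sigma,n}\sim\tau_\Sigma\,n^{\alpha_h+1}y_c^{-n},
\end{equation}
where $\tau_\Sigma>0$ and $y_c$ does not depend on $\Sigma$. In the cubic case this is, by duality, Gao's theorem on triangular maps~\cite{Gao91}, and $y_c=1/(12\sqrt3)$.

In the unconstrained case $\tau_\Sigma$ and $y_c$ depend continuously on $u$, and~\eqref{eq:maps} holds locally uniformly in $u$. This follows from the theorem of Bender, Canfield and Richmond~\cite{BCR}; see also~\cite{Gao10}. It states that the number of rooted maps on $\Sigma$ with $n$ edges and $k$ vertices is asymptotic to
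\[
t_\Sigma(k/n)\,n^{5h/4-3}e^{n\psi(k/n)},
\]
uniformly for $k/n$ in compact subsets of $(0,1)$. Here $t_\Sigma$ is positive and continuous. The explicit function $\psi$ does not depend on $\Sigma$ and is continuous on $[0,1]$. It satisfies $\psi''<0$ on $(0,1)$, and $\psi'$ takes every real value.

Attaching a path with $\lceil\epsilon n\rceil$ edges at the root shows that at most $e^{n(\psi(0)+\epsilon')}$ maps have $k\le\epsilon n$, for large $n$, where $\epsilon'\to0$ as $\epsilon\to0$. Duality gives the corresponding bound for $k\ge(1-\epsilon)n$. Since $\psi(t)+t\log u$ has a unique interior maximum, Laplace's method gives~\eqref{eq:maps}.

For the rest of this section we fix $\Sigma$ with $h\ge1$ and write $\alpha=\alpha_h$. Note that $\alpha\ge-9/4>-5/2$.

\subsection{Small face-width}

\begin{lemma}\label{le:cut}
\begin{enumerate}
\item The unrooted maps of size $n$ on $\Sigma$ that are not wide have total weight $O(n^{\alpha-1/4}y_c^{-n})$.
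\item Suppose that Theorem~\ref{te:main} holds for all surfaces of smaller Euler genus. Then $O(n^{\alpha-1/4}\rho^{-n})$ unlabelled graphs with $n$ vertices have an embedding in $\Sigma$ that is not wide.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a simple non-contractible curve that meets the embedded graph only in vertices, and in fewer than $k_\Sigma$ of them. Cut along it and cap each boundary circle with a disc. We obtain one of the following:
\begin{itemize}
\item[(a)] a surface of Euler genus $h-1$ with one new disc;
\item[(b)] a surface of Euler genus $h-2$ with two new discs;
\item[(c)] two surfaces of Euler genera $h_1,h_2\ge1$, where $h_1+h_2=h$, with one new disc each.
\end{itemize}

In the unconstrained case, each vertex on the curve splits into two copies. Place a marked vertex in each new disc and join it to the copies on the boundary of that disc.

In the cubic case, first push the curve off the vertices. At each vertex, one side of the curve contains at most one of the three edges, so the curve now crosses edges fewer than $k_\Sigma$ times. Put a vertex at each crossing, cut, and add the boundary circles to the graph as marked cycles. Put three further vertices on each arc between consecutive vertices of a circle, or on the whole circle if it has no vertex. To each of these attach, inside the new disc, a bridge leading to a copy of $K_4$ with one subdivided edge. The result is cubic.

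In both cases simple graphs remain simple and cellular embeddings remain cellular. The size grows by $O(1)$ and the weight changes by a bounded factor. The original graph or map is determined by the new one, the marks, and a bounded amount of information on the regluing.

In a graph, each mark can be chosen in $O(n)$ ways. In a map, one mark can serve as the root, and a second can be chosen in $O(n)$ ways. Apply the hypothesis in part (2), or~\eqref{eq:maps} in part (1), and omit the exponential factor. Case (a) contributes $O(n^{\alpha_{h-1}+1})=O(n^{\alpha-1/4})$. Case (b) contributes $O(n^{\alpha_{h-2}+2})=O(n^{\alpha-1/2})$. No exponent $\alpha_i+1$ equals $-1$, so case (c) contributes
\[
O\Big(\sum_{\substack{n_1,n_2\ge1\\ n_1+n_2=n+O(1)}}n_1^{\alpha_{h_1}+1}n_2^{\alpha_{h_2}+1}\Big)=O\big(n^{\alpha_{h_1}+\alpha_{h_2}+3}+n^{\alpha_{h-1}+1}\big).
\]
Since $\alpha_{h_1}+\alpha_{h_2}+3=\alpha-1/2$, this is $O(n^{\alpha-1/4})$.
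\end{proof}

\subsection{Wide maps}
By Proposition~\ref{pro:rv}, a wide map consists of a core $K\in\cK_\Sigma$, with its unique embedding, and embedded planar pieces. Its automorphism group is the stabiliser of the pieces in $\Aut K$. Give each wide map its weight divided by the order of its automorphism group, and let $y$ mark the size. By the orbit-stabiliser theorem, the generating series of wide maps is
\begin{equation}\label{eq:wide}
T_\Sigma(u,W(y))\qquad\text{or}\qquad\sum_{K\in\cK_\Sigma}\frac{W(y)^{e(K)/3}}{|\Aut K|}
\end{equation}
in the unconstrained and the cubic case, respectively. The series $W$ does not depend on $\Sigma$. We recall its classical description.

In the unconstrained case, let $M(y)$ count rooted planar maps, including the vertex map, with weight $u$ per non-root vertex. Each core edge is replaced by an embedded network, and then each corner receives a rooted planar map. There are twice as many corners as edges, so $W$ counts embedded networks with weight $u$ per non-pole vertex and $\zeta=yM^2$ per edge. The decomposition of networks and the extraction of the root block~\cite{Tu63} give
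\begin{equation}\label{eq:mapsys}
W=\zeta+\frac{uW^2}{1+uW}+\frac{W^2}{1+W}+Q(u,W),\qquad M=1+\zeta(1+u+uW).
\end{equation}
Thus $\zeta=z(u,W)$, with $z$ as in~\eqref{eq:ms}, and
\begin{equation}\label{eq:Lambda}
y=\Lambda(u,W),\qquad\text{where}\quad\Lambda(u,w)=\frac{z(u,w)}{\big(1+z(u,w)(1+u+uw)\big)^2}.
\end{equation}

In the cubic case $W=y\tilde E^3$, where $\tilde E-1$ counts rooted cubic planar maps whose root edge is not a bridge. The decomposition into loop, series, parallel and polyhedral maps~\cite{DNRR} gives
\[
1-\frac1{\tilde E}=\tilde L+y\tilde E^2+\frac{\cQ(W)-W}{\tilde E},\qquad\tilde L=2y\tilde E+\tfrac12\tilde L^2 .
\]
Eliminating $\tilde L$ yields $\tilde E^2=(1+\cQ(W))^2+4W$. By~\eqref{eq:tutte},
\begin{equation}\label{eq:cubmap}
W=U(1-U)^3,\qquad y=U(1+8U)^{-3/2},\qquad\frac{yW'}{W}=\frac{1+8U}{1-U}.
\end{equation}

\begin{lemma}\label{le:W}
We have $W(y_c)=27/256$ in the cubic case and $W(y_c)=w_c(u)$ in the unconstrained case. In the latter case $\Lambda_w(u,w_c(u))>0$. In both cases $W(y_ct)/W(y_c)$ is the probability generating series of a heavy variable $\eta\geq1$.
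\end{lemma}
\begin{proof}
In both cases $W(0)=0$ and all other coefficients of $W$ are positive.

In the cubic case,~\eqref{eq:maps} for the sphere bounds the coefficients of $\tilde E$ by $O(n^{-5/2}y_c^{-n})$. The same bound follows for $W$. In~\eqref{eq:cubmap}, $y$ increases with $U$ to a non-degenerate maximum $y_c$ at $U=1/4$. So $W(y_c)=27/256$, and $U$ is a convergent series in $\sqrt{1-y/y_c}$ with a negative linear coefficient. The last formula in~\eqref{eq:cubmap} gives the required expansion.

In the unconstrained case,~\eqref{eq:mapsys} gives $yM\preceq W$ and $uyW\preceq M$. By~\eqref{eq:maps} for the sphere, $[y^n]W$ has exact order $n^{-5/2}y_c^{-n}$. Hence $W'(y_c)<\infty$ and $W''(y_c)=\infty$. Also $W(y_c)\le w_c(u)$, since $Q(u,W)\preceq W$. Differentiating~\eqref{eq:Lambda} gives $\Lambda_w(u,W(y_c))=1/W'(y_c)>0$. If $W(y_c)<w_c(u)$, the inverse function theorem would make $W$ analytic at $y_c$, which is impossible. So $W(y_c)=w_c(u)$.

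Lemma~\ref{le:local}, applied to $W=W-\Lambda(u,W)+y$, shows that $W$ is a convergent series in $\sqrt{1-y/y_c}$. The linear coefficient is zero because $W'(y_c)<\infty$. The cubic coefficient is positive because $W''(y_c)=+\infty$.
\end{proof}

For $K\in\cK_\Sigma$ we now set
\[
m(K)=e(K),\qquad a_K=\frac{u_0^{v(K)}w_0^{e(K)}}{|\Aut K|}.
\]
In the unconstrained case we choose $u=u_0$ as the vertex weight for maps. Then $W(y_c)=w_0$, by Proposition~\ref{pro:sing} and Lemma~\ref{le:W}. In the cubic case $W(y_c)=u_0^2w_0^3$. Thus maps and unlabelled graphs induce the same weights on cores.

Let $\sY_K$ be the sum of $e(K)/\ell$ independent copies of the variable $\eta$ from Lemma~\ref{le:W}. By~\eqref{eq:maps}, Lemma~\ref{le:cut} and~\eqref{eq:wide},
\begin{equation}\label{eq:Y}
\sum_{K\in\cK_\Sigma}a_K\,\PP(\sY_K=n)\sim\frac{\tau_\Sigma}{4\ell}\,n^\alpha .
\end{equation}
It also follows from~\eqref{eq:wide} that $T_\Sigma(u_0,w)<\infty$ for all $w<w_0$.

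Let $\lambda=2/3$ in the cubic case, and $\lambda=-u_0w_c'(u_0)/w_0>0$ in the unconstrained case. Call $K$ \emph{balanced} if $|v(K)-\lambda e(K)|\le e(K)^{3/5}$.

\begin{lemma}\label{le:bal}
The sum of $a_K$ over the unbalanced $K$ with $m$ edges decays faster than any power of $m$.
\end{lemma}
\begin{proof}
Cubic cores are balanced, so consider the unconstrained case. The derivative $\Lambda_w$ is continuous up to the curve $w=w_c(u)$ and is positive at $(u_0,w_0)$. Moreover $\Lambda(u,w_c(u))=y_c(u)$. Hence there is $c>0$ such that, for $u$ near $u_0$ and large $m$, the value $w=(1-1/m)w_c(u)$ equals $W(y)$ for some $y\le(1-c/m)y_c(u)$. By~\eqref{eq:wide} and the uniformity of~\eqref{eq:maps}, we get $T_\Sigma(u,w)\le m^{O(1)}$. So, uniformly for $u$ near $u_0$,
\[
\sum_{e(K)=m}\frac{u^{v(K)}w_c(u)^m}{|\Aut K|}\le m^{O(1)} .
\]
Take $u=u_0\exp(\pm m^{-1/2})$. Then $w_c(u)^m=w_0^m\exp(\mp\lambda\sqrt m+O(1))$, and therefore
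\[
\sum_{e(K)=m}a_K\exp\Big(\pm\frac{v(K)-\lambda m}{\sqrt m}\Big)\le m^{O(1)} .
\]
The unbalanced cores thus have total weight at most $m^{O(1)}\exp(-m^{1/10})$.
\end{proof}

\subsection{Proof of Theorem~\ref{te:main}}
We use induction on $h$. The case $h=0$ was settled in Section~\ref{sec:crit}, with $\kappa_\Sigma=\cG(\rho)\gamma_\Sigma$. Let $h\ge1$.

The core and the pieces of a wide graph are determined by the graph. Hence unlabelled connected wide graphs have the generating series
\begin{equation}\label{eq:widegraphs}
T_\Sigma(V(x),E(x))+R_\Sigma(x,V(x),E^+(x),E^-(x)).
\end{equation}
By Lemma~\ref{le:sym} and Proposition~\ref{pro:sing}, the second summand is of square-root type with no linear term. Its coefficients are $O(n^{-5/2}\rho^{-n})=o(n^\alpha\rho^{-n})$.

Let $\eta_1$ have probability generating series $E(\rho t^{1/d})/w_0$. Let $\eta_2$ have probability generating series $V(\rho t)/u_0$ in the unconstrained case, and let $\eta_2=1$ in the cubic case. By Proposition~\ref{pro:sing}, $\eta_1$ is heavy, and $\eta_2$ is heavy or constant. Let $\sX_K$ be the sum of $e(K)$ copies of $\eta_1$ and $v(K)/d$ copies of $\eta_2$, all independent. Then
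\begin{equation}\label{eq:X}
\rho^n[x^n]\,T_\Sigma(V(x),E(x))=\sum_{K\in\cK_\Sigma}a_K\,\PP(\sX_K=n/d).
\end{equation}

If a sum of $k$ nonnegative terms equals $n$, one of them is at least $n/k$. Hence $\PP(\sX_K=n)$ and $\PP(\sY_K=n)$ are $O(e(K)^{7/2}n^{-5/2})$, uniformly in $K$. By Lemma~\ref{le:bal}, the unbalanced cores contribute $O(n^{-5/2})=o(n^\alpha)$ to~\eqref{eq:Y} and~\eqref{eq:X}. We may discard them.

On the balanced cores, both families are admissible. For $\sY_K$ we take the second variable to be zero, and we have $\sY_K\ge e(K)/\ell$. For $\sX_K$ we have $\sX_K\ge v(K)/d$, and Euler's formula gives $e(K)=O(v(K))$. The speeds are
\begin{equation}\label{eq:speeds}
\mu_\sY=\frac{y_cW'(y_c)}{\ell\,W(y_c)},\qquad\mu_\sX=\frac1d\Big(\frac{\rho E'(\rho)}{w_0}+\lambda\,\frac{\rho V'(\rho)}{u_0}\Big).
\end{equation}
Theorem~\ref{te:taub} and~\eqref{eq:Y} now show that the $n$th coefficient of~\eqref{eq:widegraphs} is asymptotic to $\gamma_\Sigma n^\alpha\rho^{-n}$, where
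\begin{equation}\label{eq:gamma}
\gamma_\Sigma=\frac{\tau_\Sigma}{4\ell}\Big(\frac{\mu_\sY}{\mu_\sX}\Big)^{\alpha+1}d^{-\alpha}.
\end{equation}

An arbitrary wide graph is the disjoint union of a connected wide graph and a possibly empty planar graph. So its generating series is~\eqref{eq:widegraphs} multiplied by $\cG(x)$. We have $[x^j]\cG=O(j^{-7/2}\rho^{-j})$. Planar parts with more than $n/2$ vertices therefore contribute
\[
O\Big(\rho^{-n}n^{-7/2}\sum_{i\le n}i^\alpha\Big)=o(n^\alpha\rho^{-n}).
\]
By dominated convergence, the others contribute $(\cG(\rho)\gamma_\Sigma+o(1))n^\alpha\rho^{-n}$.

Finally, by Lemma~\ref{le:cut} and the induction hypothesis, only $O(n^{\alpha-1/4}\rho^{-n})$ graphs embed in $\Sigma$ without being wide. This proves the theorem, with $\kappa_\Sigma=\cG(\rho)\gamma_\Sigma$. \qed

\section{The constants}\label{sec:const}

Formulas~\eqref{eq:speeds} and~\eqref{eq:gamma} express $\gamma_\Sigma$ for $h\ge1$ through $\tau_\Sigma$ and planar quantities. In the cubic case,~\eqref{eq:cubmap} gives $\mu_\sY=4/3$. Moreover $\mu_\sX=1/(3\chi)$, where
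\[
\chi=\Big(1+\frac{3\rho D'(\rho)}{2(1+D(\rho))}\Big)^{-1}.
\]
Therefore
\begin{equation}\label{eq:cubconst}
\gamma_\Sigma=\frac{\tau_\Sigma}6\,(2\chi)^{5(h-2)/4},\qquad\kappa_\Sigma=\cG(\rho)\,\gamma_\Sigma .
\end{equation}
In~\cite[Sec.~5]{S1}, the series $D(\rho x)/D(\rho)$ describes a total population in a subcritical branching process. Taking its mean identifies our $\chi$ with the constant denoted there by $\chi/2$. The bounds of~\cite[Sec.~7]{S1} then give
\[
0.8038\le\chi\le0.8045,\qquad1.0114\le\cG(\rho)\le1.0119 .
\]

For the orientable surface of genus $g$ we have $\tau_\Sigma=3\cdot6^{(g-1)/2}t_g$, where $t_g$ is the map asymptotics constant~\cite{Gao91,BGR08}. Since $t_1=1/24$, the torus has $\gamma_\Sigma=1/48$, as stated in the introduction.

We derived~\eqref{eq:cubconst} only for $h\ge1$, but the sphere offers a check. Inserting $h=0$ and $\tau_\Sigma=\sqrt{6/\pi}$ gives approximately $0.0702$. This lies in the interval $[0.0700,0.0705]$ obtained for the planar constant in~\cite{S1} by a different method.

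\end{document}
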